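\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Prym--Tyurin varieties coming from Lagrangian sublattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H40, 14H30, 14K10}
\keywords{Prym--Tyurin variety, unimodular lattice, Prym map}

\begin{document}

\begin{abstract}
Valdebenito Sep\'ulveda obtained Prym--Tyurin varieties of odd prime exponent $p$ from $\Z_p\times\Z_p$--covers of curves of genus $1$ and $2$, and proved generic finiteness of the resulting moduli maps in genus $1$. We give short proofs of both theorems. The first follows from Poincar\'e duality and the projection formula, by one computation for both genera. The second reduces, for any number of branch points, to the fact that a non-zero section of a line bundle of degree two has at most two zeros.
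\end{abstract}

\maketitle

\section{Introduction}

An abelian subvariety of the Jacobian of a curve $X$ is a \emph{Prym--Tyurin variety of exponent $\varepsilon$ for $X$} if the canonical polarization restricts on it to $\varepsilon$ times a principal polarization. Jacobians and classical Prym varieties are the basic examples, with exponents $1$ and $2$. Every principally polarized abelian variety occurs for some large exponent \cite[Chapter 12]{BL}, but explicit families with a small exponent $\varepsilon\ge3$ are hard to find. Most known ones come from correspondences, as in \cite{Kanev,CLRR}.

A different source was found by Valdebenito Sep\'ulveda \cite{V}. Let $p$ be an odd prime, let $G_p=\Z_p\times\Z_p$ act faithfully on a curve $\tC$, and let $f:\tC\to C$ be the quotient map. An element $g\ne1$ of $G_p$ splits $f$ into two cyclic covers of degree $p$,
$$
\tC\xrightarrow{\ k_g\ }C_g=\tC/\langle g\rangle\xrightarrow{\ h_g\ }C,
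$$
and the Prym variety of $h_g$ pulls back to an abelian subvariety $P=k_g^*P(h_g)$ of $J\tC$. The main theorem of \cite{V} is the ``if'' part of the following statement.

\begin{theorem}\label{thm:main}
Suppose that $C$ has positive genus and $P\neq0$. Then $P$ is a Prym--Tyurin variety for $\tC$ if and only if one of the following holds.
\begin{enumerate}
\item[(I)] The curve $C$ has genus $1$, the cover $f$ has $m\ge2$ branch points, and all non-trivial stabilizers equal one subgroup $\langle a\rangle\ne\langle g\rangle$.
\item[(II)] The curve $C$ has genus $2$, the cover $f$ is \'etale, and $\ker f^*$ is isotropic for the Weil pairing on $JC[p]$.
\end{enumerate}
The exponent is then $p$. The dimension of $P$ is $\frac m2(p-1)$ in case {\rm(I)} and $p-1$ in case {\rm(II)}.
\end{theorem}

The two cases are Theorems 4.3 and 4.5 of \cite{V}, and Proposition 3.6 there excludes base curves of genus at least $3$ when $k_g$ is \'etale. Case (II) with $p=3$ was proved earlier by Bor\'owka and Shatsila \cite[Lemma 2.10]{BS}. Both papers start from the type and the kernel of the polarization of $P(h_g)$ and follow them through the isogeny $P(h_g)\to P$. In \cite{V} this is done for each genus separately, by descending the polarization along a maximal isotropic subgroup and comparing the kernels of two addition maps.

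Our proof writes down the lattice of $P$ instead. In both cases the cover is described by a Lagrangian sublattice $U\subset H^1(C,\Z)$. The lattice of $P$ turns out to be the orthogonal complement of $h_g^*U$ in $H^1(C_g,\Z)$ modulo its radical, with the form multiplied by $p$. That such a reduction of a unimodular lattice is unimodular is classical, and takes three lines to check. The proof that (I) and (II) give Prym--Tyurin varieties therefore needs no polarization types, no descent and no decomposition of $J\tC$. Only the converse, which is a discriminant count, uses the known kernel of the polarization of a Prym variety.

The covers in case (I) with given local monodromy are parametrized by an $m$--dimensional space $\mathcal R(p,m)^\xi$, recalled in Section \ref{sec:map}. Sending a cover to $P$ defines the Prym--Tyurin map
$$
\mathcal{PT}_{p,m}:\mathcal R(p,m)^\xi\longrightarrow\mathcal A_{\frac m2(p-1)} .
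$$
We also reprove the second theorem of \cite{V}.

\begin{theorem}\label{thm:finite}
If $p\ge5$ and $m\ge2$, or if $p=3$ and $m\ge4$, then $\mathcal{PT}_{p,m}$ is generically finite onto its image on every component of $\mathcal R(p,m)^\xi$.
\end{theorem}

Like \cite{V}, we follow Lange and Ortega \cite{LO} and show that certain products of differentials span the cotangent space. The proof in \cite{V} uses a combinatorial lemma on degrees and then treats four cases: $m\ge5$ by Mumford's theorem on multiplication of sections, $m=4$ by the base--point--free pencil trick, and $m=3$ and $m=2$ by comparing line bundles of degree one. We keep the idea of the last two cases and apply it to two branch points at a time, so that one counting argument covers every $m$. For $(p,m)=(3,4)$, Nakano \cite{N} has since shown that $P(h_g)$, with its polarization and automorphism, determines $h_g$; his computation of the differential again uses the pencil trick.

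Section \ref{sec:prelim} collects standard facts. Section \ref{sec:intermediate} contains the lattice computation and the obstruction, and Section \ref{sec:galois} deduces Theorem \ref{thm:main}. Theorem \ref{thm:finite} is proved in Section \ref{sec:map}. No result of \cite{V} is used.

\section{Preliminaries}\label{sec:prelim}

Curves are smooth, connected and projective over $\mathbb C$. For the first two subsections see \cite[Chapters 11 and 12]{BL}.

\subsection{Jacobians and lattices}
For a curve $X$ put $\Lambda_X=H^1(X,\Z)$ and $V_X=H^1(X,\R)$. As a real torus,
$$
JX=\Pic^0(X)=V_X/\Lambda_X=\Hom(\pi_1(X),\R/\Z).
$$
The canonical polarization is given by the cup product $(\ ,\ )$. By Poincar\'e duality it is \emph{unimodular} on $\Lambda_X$: it takes integer values, and every homomorphism $\Lambda_X\to\Z$ equals $(z,\cdot)$ for some $z\in\Lambda_X$. An abelian subvariety with tangent space $T\subset V_X$ is thus a Prym--Tyurin variety of exponent $\varepsilon$ exactly when the cup product on $T\cap\Lambda_X$ is $\varepsilon$ times a unimodular form.

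A sublattice $U\subset\Lambda_X$ is \emph{Lagrangian} if it equals its orthogonal complement in $\Lambda_X$. Equivalently, $U$ is isotropic, its rank is the genus of $X$, and $\Lambda_X/U$ is torsion free. For $u,v\in\Lambda_X$, the points $u/p$ and $v/p$ of $JX[p]$ are orthogonal for the Weil pairing exactly when $p$ divides $(u,v)$. This is the notion of isotropy in (II), as in \cite[Definition 2.4]{BS} and in the proof of \cite[Lemma 3.4]{V}.

\subsection{Coverings and Prym varieties}\label{ss:covers}
A cover $h:C'\to C$ of degree $n$ gives maps $h^*:V_C\to V_{C'}$ and $h_*:V_{C'}\to V_C$. They preserve the lattices, induce the pullback and the norm on Jacobians, and satisfy
\begin{equation}\label{eq:proj}
(h^*u,x)=(u,h_*x),\qquad h_*h^*u=nu .
\end{equation}
So $h^*$ is injective on $V_C$ and multiplies the cup product by $n$. The Prym variety $P(h)\subset JC'$ is the image of $W=\ker h_*\subset V_{C'}$.

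On Jacobians, $\ker h^*$ consists of the characters of $\pi_1(C)$ that vanish on the image of $\pi_1(C')$. If $h$ is \'etale and Galois with abelian group $A$, this kernel is $\Hom(A,\R/\Z)$. If $h$ is totally ramified at some point, then loops based at its image lift to loops, so the kernel is trivial.

The next fact \cite[Proposition 3.2.9]{LR} is needed only for the converse in Theorem \ref{thm:main}. Let $\Gamma_0=W\cap\Lambda_{C'}$ and let $\Gamma_0^\vee\subset W$ be its dual lattice, so that $\Gamma_0^\vee/\Gamma_0\subset P(h)$ is the kernel of the induced polarization. Then $h^*$ induces an isomorphism
\begin{equation}\label{eq:kernel}
(\ker h^*)^\perp/\ker h^*\ \simeq\ \Gamma_0^\vee/\Gamma_0 ,
\end{equation}
where $\perp$ refers to the Weil pairing on $JC[n]$.

\subsection{Differentials on cyclic coverings}\label{ss:cyclic}
Let $x_1,\dots,x_m$ be distinct points on a curve $E$ of genus $1$, with $m\ge2$, and put $D=x_1+\dots+x_m$. A cyclic cover $h:C'\to E$ of degree $p$ branched at these points is given by integers $0<c_j<p$ and a line bundle $L$ with $L^p\simeq\cO_E(\sum c_jx_j)$. Trivialize $\omega_E$. By \cite[\S3]{EV} and duality, the decomposition of $h_*\omega_{C'}$ into eigensheaves is
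$$
h_*\omega_{C'}=\cO_E\oplus\bigoplus_{i=1}^{p-1}M_i,\qquad M_i=L^i\Bigl(-\sum_j\lfloor ic_j/p\rfloor x_j\Bigr).
$$
Let $r_{ij}\in\{1,\dots,p-1\}$ be the residue of $ic_j$ modulo $p$. Then
\begin{equation}\label{eq:Mi}
M_i^{\,p}\simeq\cO_E\Bigl(\sum_jr_{ij}x_j\Bigr),\qquad d_i:=\deg M_i\ge \frac mp,\qquad d_i+d_{p-i}=m .
\end{equation}
The invariant part of $h_*\omega_{C'}^2$ is $\omega_E^2(D)=\cO_E(D)$, because in local coordinates $z=t^p$ it is generated by $t^{p-2}dt^2=dz^2/(p^2z)$. Multiplication of differentials gives a non-zero map $M_i\otimes M_{p-i}\to\cO_E(D)$, which is an isomorphism since both sides have degree $m$.

\section{Prym--Tyurin varieties coming from Lagrangian sublattices}\label{sec:intermediate}

Consider covers $k:\tC\to C'$ and $h:C'\to C$, and put $P=k^*P(h)$ and $W=\ker h_*$. The tangent space of $P$ is $k^*W$. Hence the lattice of $P$ is isomorphic under $k^*$ to
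$$
\Gamma=\{w\in W: k^*w\in\Lambda_{\tC}\},
$$
with the cup product of $C'$ multiplied by $\deg k$. In the following criterion the covers need not be Galois, and their degrees need not be prime.

\begin{theorem}\label{thm:lattice}
Let $n=\deg h$. Suppose that $\ker k^*\subset JC'$ is the image of $\frac1nh^*U$ for a Lagrangian sublattice $U\subset\Lambda_C$. Then $P$ is a Prym--Tyurin variety of exponent $\deg k$ for $\tC$.
\end{theorem}

\begin{proof}
We must show that the cup product is unimodular on $\Gamma$. By hypothesis, $\Gamma$ consists of the vectors $x-\frac1nh^*u$, with $x\in\Lambda_{C'}$ and $u\in U$, that lie in $W$. By \eqref{eq:proj} such a vector lies in $W$ exactly when $u=h_*x$. Therefore
$$
\Gamma=\pi(N),\qquad\text{where}\quad \pi(x)=x-\tfrac1nh^*h_*x,\quad N=\{x\in\Lambda_{C'}:h_*x\in U\}.
$$
Since $U$ is Lagrangian, \eqref{eq:proj} shows that $N$ is the orthogonal complement of $h^*U$ in $\Lambda_{C'}$, and that for $x,y\in N$
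\begin{equation}\label{eq:isometry}
(\pi x,\pi y)=(x,y)-\tfrac1n(h_*x,h_*y)=(x,y).
\end{equation}
In particular the cup product is integral on $\Gamma$.

Let $\lambda:\Gamma\to\Z$ be a homomorphism. Being an orthogonal complement, $N$ is a direct summand of $\Lambda_{C'}$. So $\lambda\circ\pi$ extends from $N$ to $\Lambda_{C'}$, where it equals $(z,\cdot)$ for some $z\in\Lambda_{C'}$. Now $h^*U$ lies in $N$ and is killed by $\pi$, so $z$ is orthogonal to $h^*U$, that is, $z\in N$. Then $\pi z\in\Gamma$, and \eqref{eq:isometry} gives $\lambda=(\pi z,\cdot)$.
\end{proof}

For two cyclic covers of degree $p$, discriminants leave few possibilities.

\begin{proposition}\label{prop:converse}
Let $h$ and $k$ be cyclic of odd prime degree $p$, and let $C$ have genus $\gamma\ge1$. Suppose that $P$ is a non-zero Prym--Tyurin variety for $\tC$. Then either $\gamma=1$ and $h$ is ramified, or $\gamma=2$ and $h$ is \'etale. Moreover $k$ is \'etale, and $\ker k^*=\langle h^*\xi\rangle$ for some $\xi\in JC[p]$ orthogonal to $\ker h^*$.
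\end{proposition}

\begin{proof}
By \eqref{eq:kernel} the discriminant of $\Gamma_0$ is $p^{2r}$, where $r=\gamma$ if $h$ is ramified and $r=\gamma-1$ otherwise. The group $\Gamma/\Gamma_0=P(h)\cap\ker k^*$ has order $p^e$ with $e\in\{0,1\}$. If $P$ has dimension $d$ and exponent $\varepsilon$, the discriminant of its lattice is
$$
\varepsilon^{2d}=p^{2(d+r-e)},
$$
so $d$ divides $r-e$. The number $m$ of branch points of the cyclic cover $h$ is $0$ or at least $2$. The Hurwitz formula gives $d=(p-1)(\gamma-1+\frac m2)\ge2r$, and $r\ge1$ because $d>0$ and $\gamma\geq1$. Thus $0\le r-e<d$, which forces $r=e=1$ and $\varepsilon=p$.

The equality $r=1$ is the first assertion. From $e=1$ we get that $k$ is \'etale and $\ker k^*=\Gamma/\Gamma_0$. From $\varepsilon=p$ we get that the cup product is integral on $\Gamma$, so $\Gamma\subset\Gamma_0^\vee$. Now \eqref{eq:kernel} provides $\xi$.
\end{proof}

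\section{Application to Galois covers}\label{sec:galois}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (I) or (II), and let $\gamma$ be the genus of $C$. Put $H=\langle a\rangle$ in case (I) and $H=1$ in case (II). The cover $\tC/H\to C$ is \'etale with group $G_p/H$, so the characters of this group form a subgroup $K\subset JC[p]$ of order $p^\gamma$. It is isotropic: in case (I) it is cyclic, and in case (II) it is $\ker f^*$. Since $\langle g\rangle\cap H=1$, the cover $k_g$ is \'etale and $\ker k_g^*$ is the character group of $\langle g\rangle$. On $K$, the map $h_g^*$ is restriction of characters along the injection $\langle g\rangle\to G_p/H$. Restriction is surjective, so
$$
\ker k_g^*=h_g^*K .
$$

Next we lift $K$ to a Lagrangian sublattice. Choose $u\in\Lambda_C$ such that $u/p$ is a non-zero point of $K$. After dividing $u$ by an integer prime to $p$, we may assume that it is primitive. If $\gamma=1$, take $U=\Z u$. If $\gamma=2$, complete $u/p$ to a basis $u/p,\,v/p$ of $K$ and choose $u'\in\Lambda_C$ with $(u,u')=1$. Since $p$ divides $(u,v)$, replacing $v$ by $v-(u,v)u'$ does not change the point $v/p$, and it makes $(u,v)=0$. Take $U=\Lambda_C\cap(\R u+\R v)$. In both cases $U$ is Lagrangian. The image of $\frac1pU$ in $JC$ has order $p^\gamma$ and contains $K$, so it equals $K$.

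By Theorem \ref{thm:lattice}, $P$ is a Prym--Tyurin variety of exponent $p$. Its dimension is given by the Hurwitz formula for $h_g$.

Conversely, suppose that $P$ is a Prym--Tyurin variety. Take $\xi$ as in Proposition \ref{prop:converse}, and let $C_\xi\to C$ be the \'etale cyclic cover that it defines. Then $\tC=C_g\times_CC_\xi$, so every stabilizer lies in the group $\langle a\rangle$ of $\tC\to C_\xi$, which has order $p$ and differs from $\langle g\rangle$. If $\gamma=1$, this is case (I). If $\gamma=2$, then $f$ is \'etale and $\ker f^*$ is generated by $\xi$ and the cyclic group $\ker h_g^*$. These are orthogonal, so this is case (II).
\end{proof}

\begin{corollary}
Let $m\ge2$, let $0<c_1,\dots,c_m<p$ have sum divisible by $p$, and let $a\neq1$, $\alpha$, $\beta$ generate $G_p$. The curves with a $G_p$--action of generating vector $(\alpha,\beta;a^{c_1},\dots,a^{c_m})$ have genus $\frac m2p(p-1)+1$ and form an $m$--dimensional family. The curves in case {\rm(II)} have genus $p^2+1$ and form a $3$--dimensional family. The variety $k_g^*P(h_g)$ is a Prym--Tyurin variety of exponent $p$ for all $g\notin\langle a\rangle$ in the first family, and for all $g\ne1$ in the second.
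\end{corollary}

\begin{proof}
By Riemann's existence theorem, each $m$--pointed curve of genus $1$ has a finite, non-zero number of covers with the given monodromy. Each curve of genus $2$ has one cover of type (II) for each isotropic plane in $JC[p]$. The Hurwitz formula gives the genera. They are at least $2$, so a given $\tC$ carries only finitely many actions. The dimensions are therefore those of $\mathcal M_{1,m}$ and $\mathcal M_2$. The last assertion is Theorem \ref{thm:main}.
\end{proof}

\section{Generic finiteness of the Prym--Tyurin map}\label{sec:map}

Fix $c_1,\dots,c_m$ and keep the notation of \S\ref{ss:cyclic}. Let $\mathcal R(p,m)^\xi$ be the moduli space of tuples $(E,x_1,\dots,x_m,L,\xi)$ with $0\ne\xi\in JE[p]$. As an orbifold it is a finite \'etale cover of $\mathcal M_{1,m}$. Fixing a generating vector, as in \cite{V}, selects components of this space, and we treat all components at once. A tuple gives the cyclic cover $h:C'\to E$ and the \'etale cyclic cover $E_\xi\to E$. Their fibre product is a cover of type (I), and $\mathcal{PT}_{p,m}$ sends the tuple to the pullback $P$ of $P(h)$, with its principal polarization.

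Call $(E,x_1,\dots,x_m)$ \emph{general} if no non-zero divisor $\sum n_jx_j$ with all $|n_j|<2p$ is principal. This excludes finitely many closed subsets of $\mathcal M_{1,m}$. Each is proper, as one sees by moving a point $x_j$ with $n_j\ne0$.

\begin{proposition}\label{prop:span}
Let $p$ and $m$ be as in Theorem \ref{thm:finite}, and let $(E,x_1,\dots,x_m)$ be general. Then the products $st$, with $s\in H^0(M_i)$, $t\in H^0(M_{p-i})$ and $0<i<p$, span $H^0(\cO_E(D))$.
\end{proposition}

\begin{proof}
The space $H^0(\cO_E(D))$ has a basis consisting of $1$ and, for each $j\ge2$, a function with poles exactly at $x_1$ and $x_j$. So it is the sum of the planes $H^0(\cO_E(x_1+x_j))$. By symmetry it suffices to find two independent products in $H^0(\cO_E(x_1+x_2))$.

Consider the pairs $(i,S)$ with $0<i<p$, $S\subset\{3,\dots,m\}$ and $|S|=d_i-1$. The complement $S'$ of $S$ in $\{3,\dots,m\}$ has $d_{p-i}-1$ elements. A line bundle of degree one on $E$ has a non-zero section, so there are $s\in H^0(M_i)$ and $t\in H^0(M_{p-i})$ with zero divisors
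$$
y+\sum_{j\in S}x_j\qquad\text{and}\qquad y'+\sum_{j\in S'}x_j
$$
for some points $y,y'$. Thus $st$ is a section of $\cO_E(x_1+x_2)$ with zero divisor $y+y'$.

Different pairs give different points $y$. Indeed, \eqref{eq:Mi} gives the linear equivalence
$$
p\,y\ \sim\ \sum_{j=1}^mr_{ij}x_j-p\sum_{j\in S}x_j .
$$
On the right, the coefficient of $x_1$ determines $i$, and the negative coefficients determine $S$. All coefficients have absolute value less than $p$, so by generality two different right-hand sides are not linearly equivalent.

There are $\sum_{i=1}^{p-1}\binom{m-2}{d_i-1}$ pairs, and this number is at least $4$. For $p\ge5$ this holds because $1\le d_i\le m-1$, so every term is positive. For $p=3$ and $m\ge4$, \eqref{eq:Mi} gives $2\le d_i\le m-2$, so both terms are at least $2$. If the products $st$ were all proportional, their common zero divisor, of degree two, would contain four distinct points. Hence two of them are independent.
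\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Take a tuple whose pointed curve is general. Such tuples are dense in every component of $\mathcal R(p,m)^\xi$. Over a small deformation space of the tuple the covers are topologically constant, and so are $W$ and $\Gamma$. Hence $\mathcal{PT}_{p,m}$ lifts locally to the Siegel space as the period map of the Hodge structure $W\subset H^1(C',\R)$, for which
$$
W^{1,0}=\bigoplus_{i=1}^{p-1}H^0(M_i).
$$
The tangent space to the deformation space is $H^1(E,T_E(-D))$. The Kodaira--Spencer map identifies it with the invariant part of $H^1(C',T_{C'})$, and its Serre dual is the space $H^0(\cO_E(D))$ of invariant quadratic differentials. By Griffiths' formula \cite[Chapter 10]{Voisin}, the derivative of the period map in a direction $\tau$ is the symmetric form $(s,t)\mapsto\langle\tau,st\rangle$ on $W^{1,0}$, where $\langle\ ,\ \rangle$ is the Serre pairing; compare \cite[Proposition 4.1]{LO}.

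If this form vanishes, then $\tau=0$ by Proposition \ref{prop:span}. So the local lift is an immersion at the tuple. Since the map from the Siegel space to $\mathcal A_{\frac m2(p-1)}$ has discrete fibres, the tuple is isolated in its fibre of $\mathcal{PT}_{p,m}$.
\end{proof}

\begin{remark}
The range in Theorem \ref{thm:finite} is sharp. For $p=3$ and $m\in\{2,3\}$ the invariant products span a space of dimension at most $d_1d_2=m-1$, so the differential is nowhere injective; see also the table in \cite[\S2.1]{N}. The case $m=3$ underlies Pirola's counterexample to a conjecture of Xiao \cite{Pirola}.
\end{remark}

\end{document}
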